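# An exact Hoffman theory for graphs with few eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph with smallest eigenvalue at least $-\lambda$ is the slim graph of a Hoffman graph with a sparse special matrix, but the bound $-\lambda$ is in general lost in this passage. We prove that it is kept exactly, for every integer $\lambda$, when the graph has a bounded number of distinct eigenvalues. No regularity or minimum degree is assumed, and for $\mu$-bounded graphs with a given number of eigenvalues the constants are polynomial. It follows that such graphs are $s$-integrable with bounded $s$, and that their smallest eigenvalues accumulate only at algebraic integers and only from above. We also prove the sharp bound $c\le\lambda^2$ asked for by Koolen, Gebremichel, Yang and Yang, for sesqui-regular graphs with a bounded number of distinct eigenvalues.

**MSC2020:** 05C50, 05C75, 05E30

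## 1 Introduction

Throughout, graphs are finite and simple. We write $A$ for the adjacency matrix of a graph $G$ and $\lambda_{\min}(G)$ for its smallest eigenvalue. We call $G$ *$\mu$-bounded with parameter $c\ge1$* if no two non-adjacent vertices have more than $c$ common neighbors.

A Hoffman graph $\mathfrak h$ with slim graph $G$ amounts to a decomposition $A=N^TN+S(\mathfrak h)$, where $N$ is a $(0,1)$-matrix. The eigenvalues of $\mathfrak h$ are those of $S(\mathfrak h)$. We call the largest absolute row sum of $S(\mathfrak h)$ the *width* of $\mathfrak h$. Full definitions are in Section 2. Our main result is the following.

**Theorem 1.1.** *For integers $\lambda\ge2$ and $D\ge1$ there is a number $W=W(\lambda,D)$ with the following property. If $\lambda_{\min}(G)\ge-\lambda$ and $G$ has at most $D$ distinct eigenvalues smaller than $W$, then $G$ is the slim graph of a Hoffman graph $\mathfrak h$ such that*

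1. *$\lambda_{\min}(\mathfrak h)\ge-\lambda$,*
2. *$\mathfrak h$ has at most $D$ distinct eigenvalues,*
3. *$\mathfrak h$ has width at most $W$.*

*For $\mu$-bounded graphs with parameter $c$ the same holds with $W=(16c^2\lambda^{16})^{\gamma^{2D+2}}$, where $\gamma=6(D+1)^2$, and with $\mathfrak h$ the associated Hoffman graph $\mathfrak g(G,Q)$ for some $Q\le W$.*

Thus $A+\lambda I$ is the sum of $N^TN$ and a sparse positive semidefinite integer matrix whose minimal polynomial comes from a finite list.

Hoffman [5] and Kim, Koolen and Yang [8] obtained property (3) for all graphs with bounded smallest eigenvalue. Their method controls the spectrum only of induced Hoffman subgraphs of bounded order. The global results of Woo and Neumaier [15], Koolen, Yang and Yang [11], and Koolen, Ge, Lv and Yang [9] come from explicit classifications with $\lambda\le3$. Without a hypothesis on the number of eigenvalues, (1) and (3) cannot both be achieved (Example 2.5).

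The case $D=1$ extends the qualitative content of Neumaier's claw bound [13] to arbitrary graphs. A related statement for graphs cospectral with Hamming graphs is in [1].

**Corollary 1.2.** *If $G$ has an edge, $\lambda_{\min}(G)\ge-\lambda$, and every other eigenvalue is at least $W(\lambda,1)$, then $G$ is the intersection graph of a linear $m$-uniform hypergraph for some $m\le\lambda$.*

A graph is *$s$-integrable* if $s(A+\lceil-\lambda_{\min}(G)\rceil I)=Z^TZ$ for an integer matrix $Z$. Graphs with $\lambda_{\min}\ge-2$ are $2$-integrable by Cameron, Goethals, Seidel and Shult [3]. So are graphs with $\lambda_{\min}\ge-3$ and large minimum degree [11]. We obtain a result for every $\lambda$.

**Theorem 1.3.** *There is an integer $s=s(\lambda,D)$ such that every graph with smallest eigenvalue at least $-\lambda$ and at most $D$ distinct eigenvalues is $s$-integrable.*

Every real number below $-2.02$ is a limit of smallest eigenvalues of graphs [7]. A bound on the number of eigenvalues changes this completely.

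**Theorem 1.4.** *Let $G_1,G_2,\ldots$ be graphs with at most $D$ distinct eigenvalues, and suppose that $\lambda_{\min}(G_n)\to\theta\in\mathbb R$. Then $\theta$ is a totally real algebraic integer of degree at most $D$, and $\lambda_{\min}(G_n)\ge\theta$ for all large $n$.*

In particular, these smallest eigenvalues leave a gap immediately below every real number.

A $k$-regular graph on $v$ vertices is *sesqui-regular* with parameters $(v,k,c)$ if any two vertices at distance $2$ have exactly $c$ common neighbors. Koolen, Gebremichel, Yang and Yang proved the following analogue of Neumaier's theorem on strongly regular graphs.

**Theorem 1.5** ([10, Theorem 1.5]). *For each integer $\lambda\ge2$, a connected sesqui-regular graph with $\lambda_{\min}\ge-\lambda$ and sufficiently large $k$ satisfies $c\le\lambda^2(\lambda-1)$ or $v-k-1\le(\lambda-1)^2/4+1$.*

They asked whether $\lambda^2(\lambda-1)$ can be replaced by $\lambda^2$, the value attained by the block graphs of Steiner systems $S(2,\lambda,n)$. The two bounds agree for $\lambda=2$, and the case $\lambda=3$ is settled in [16]. We prove a statement about all regular $\mu$-bounded graphs.

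**Theorem 1.6.** *For integers $\lambda\ge4$ and $c,D\ge1$ there is a number $K$, polynomial in $\lambda$ and $c$ for fixed $D$, with the following property. Let $G$ be a connected, non-complete, $k$-regular graph with $k>K$ such that*

1. *$G$ is $\mu$-bounded with parameter $c$, and $\lambda_{\min}(G)\ge-\lambda$,*
2. *$G$ has at most $D$ distinct eigenvalues smaller than $K$,*
3. *any two vertices at distance $2$ have at least $\lambda^2$ common neighbors.*

*Then $G$ is the block graph of a Steiner system $S(2,\lambda,n)$.*

**Corollary 1.7.** *Let $\lambda\ge4$ and $D$ be integers. Let $G$ be a connected sesqui-regular graph with $\lambda_{\min}(G)\ge-\lambda$ and at most $D$ distinct eigenvalues. If $k$ is large in terms of $\lambda$ and $D$, then one of the following holds:*

1. *$c\le\lambda^2-1$,*
2. *$c=\lambda^2$ and $G$ is the block graph of a Steiner system $S(2,\lambda,n)$,*
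3. *$v-k-1\le(\lambda-1)^2/4+1$.*

The case $D=3$ follows from [13]. Already for $D=4$ there are many more graphs to account for, such as the twisted Latin square graphs of Ge and Koolen [4]. We do not settle the question of [10] when the number of eigenvalues is unrestricted.

Section 2 collects definitions and quoted results. In Section 3 we transfer a polynomial identity from a graph to a Hoffman graph. Section 4 proves Theorem 1.1, Corollary 1.2, and Theorems 1.3 and 1.4. Section 5 proves Theorem 1.6 and Corollary 1.7.

## 2 Definitions and preliminaries

We use $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_1$ for the $\ell^1$-norm, and $\mathbf 1_P$ for the characteristic vector of a set $P$. We write $X\preceq Y$ if $Y-X$ is positive semidefinite. A symmetric matrix with absolute row sums at most $w$ has operator norm at most $w$ on both $\ell^1$ and $\ell^2$.

### 2.1 Hoffman graphs and special matrices

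A *Hoffman graph* $\mathfrak h$ with *slim graph* $G$ is obtained from $G$ by adding pairwise non-adjacent *fat* vertices, each with at least one neighbor in $G$ [15]. The neighborhood of a fat vertex is a *quasi-clique*. Quasi-cliques of different fat vertices are regarded as different.

Let $N$ be the matrix whose rows are the characteristic vectors of the quasi-cliques. The *special matrix* is $S(\mathfrak h)=A-N^TN$. Clearly $\lambda_{\min}(\mathfrak h)\le\lambda_{\min}(G)$. For a $\mu$-bounded graph $G$, the *associated Hoffman graph* $\mathfrak g(G,q)$ has as its quasi-cliques the maximal cliques of order at least $q$ [9].

**Lemma 2.1.** *Let $\mathfrak h$ have width at most $\Delta$. Then each vertex $x$ of $G$ lies in at most $\Delta$ quasi-cliques and has at most $\Delta$ neighbors in $G$ that share no quasi-clique with it. Any two quasi-cliques share at most $\Delta$ vertices.*

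*Proof.* The entry $S(\mathfrak h)_{xx}$ is minus the number of quasi-cliques containing $x$. Each neighbor sharing no quasi-clique with $x$ gives an entry $1$ in row $x$. If $x$ lies in two quasi-cliques $P,P'$, then $S(\mathfrak h)_{xy}\le-1$ for every $y\in P\cap P'$. ∎

### 2.2 Hoffman graphs of bounded width

We need only the following weak form of the general structure theorem.

**Theorem 2.2** ([5], [8]). *For every $\lambda$ there is an integer $L$ such that every graph with $\lambda_{\min}\ge-\lambda$ has a family of vertex sets with these properties:*

1. *each vertex lies in at most $L$ of the sets, and has at most $L$ non-neighbors in each set containing it,*
2. *any two of the sets share at most $L$ vertices,*
3. *each vertex has at most $L$ neighbors that share no set with it.*

The next result is [9, Proposition 4.5] with $q=\lambda^6+c$, for the family of cliques used in its proof and with the last bound rounded up.

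**Proposition 2.3** ([9]). *Let $\lambda\ge2$ be an integer, and let $G$ be $\mu$-bounded with parameter $c$ and $\lambda_{\min}(G)\ge-\lambda$. Consider the maximal cliques of order at least $\lambda^6+c$. Each vertex lies in at most $\lambda$ of them, and any two of them share at most $\lambda-1$ vertices. Each vertex has at most $\lambda^8+c\lambda^4$ neighbors that share none of them with it.*

Adding up the entries in a row of the special matrix gives the following.

**Corollary 2.4.** *Every graph with $\lambda_{\min}\ge-\lambda$ is the slim graph of a Hoffman graph of width at most $4L^3$. Under the hypotheses of Proposition 2.3, $\mathfrak g(G,\lambda^6+c)$ has width at most $2c\lambda^8$.*

**Example 2.5.** Let $G$ be the complement of a $6$-regular Ramanujan graph on $n$ vertices [12]. Then $\lambda_{\min}(G)\ge-1-2\sqrt5>-6$. Suppose that $G$ is the slim graph of a Hoffman graph $\mathfrak h$ of width at most $w$, where $n$ is large in terms of $w$.

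By Lemma 2.1, some quasi-clique $P$ has at least $(n-7-w)/w$ vertices. A vertex outside $P$ has at most $w^2+w$ neighbors in $P$ and at most $6$ non-neighbors, so $P=V(G)$. Hence $\mathbf 1^TS(\mathfrak h)\mathbf 1\le n(n-7)-n^2$, and $\lambda_{\min}(\mathfrak h)\le-7$.

## 3 Large quasi-cliques and the resolvent

In this section $\lambda\ge2$ and $\Delta\ge\lambda+1$ are integers, $\lambda_{\min}(G)\ge-\lambda$, and $\mathfrak h$ is a Hoffman graph of width at most $\Delta$ with slim graph $G$. Put
$$M=A+(\lambda+1)I,\qquad R=M^{-1},\qquad \kappa=2\Delta^2 .$$
Then $I\preceq M$ and $0\preceq R\preceq I$.

The first lemma says that $R$ nearly annihilates large quasi-cliques. It can be viewed as a quantitative form of the Hoffman–Ostrowski limit theorem [6, Theorem 2.14].

**Lemma 3.1.** *Every quasi-clique $P$ satisfies $\|R\mathbf 1_P\|\le\kappa/\sqrt{|P|}$.*

*Proof.* Write $M=N^TN+H$, so that $\|H\|\le2\Delta$. Then $N^TN\preceq M+2\Delta I\preceq3\Delta M$, and hence
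$$\|RN^T\|^2=\|RN^TNR\|\le3\Delta\le\Delta^2 .$$
Define a vector $t$ on the quasi-cliques by $t_P=0$ and $t_{P'}=|P\cap P'|$ for $P'\ne P$. By Lemma 2.1, its entries are at most $\Delta$ and sum to at most $\Delta|P|$. Thus $\|t\|\le\Delta\sqrt{|P|}$. Now
$$M\mathbf 1_P=|P|\mathbf 1_P+N^Tt+H\mathbf 1_P .$$
Applying $R$ gives $|P|\,\|R\mathbf 1_P\|\le(1+\Delta^2+2\Delta)\sqrt{|P|}\le\kappa\sqrt{|P|}$. ∎

**Lemma 3.2.** *If there is a quasi-clique of order $r$, then $M$ has an eigenvalue in $[r/(2\kappa),\,2\kappa r]$.*

*Proof.* Let $|P|=r$ and $u=\mathbf 1_P/\sqrt r$. Let $\omega_\theta$ be the squared norm of the projection of $u$ on the $\theta$-eigenspace of $M$, so that $\sum_\theta\omega_\theta=1$. We have
$$\sum_\theta\omega_\theta\,\theta^{-2}=\|Ru\|^2\le\frac{\kappa^2}{r^2},\qquad \sum_\theta\omega_\theta\,\theta=u^TMu\le r+\lambda\le\kappa r .$$
So the eigenvalues below $r/(2\kappa)$ have total weight at most $1/4$, and those above $2\kappa r$ have total weight at most $1/2$. ∎

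By Lemma 3.2, few eigenvalues force a long gap among the orders of the quasi-cliques. Such a gap turns the minimal polynomial of $G$ into an approximate identity for a special matrix. Integrality then gives exact conclusions.

**Proposition 3.3.** *Let $D\ge1$, $\gamma=6(D+1)^2$, $q\ge2\kappa$ and $Q\ge q^\gamma$. Suppose that $G$ has at most $D$ distinct eigenvalues smaller than $Q$, and that no quasi-clique has order in $[q,Q)$. Let $\mathfrak h'$ be obtained from $\mathfrak h$ by keeping only the quasi-cliques of order at least $Q$. Put*
$$w=q^2,\qquad\delta=(D+2)\,w^{2D+1}/\sqrt Q .$$
*Then $\mathfrak h'$ has width at most $w$, and*

1. *$\mathfrak h'$ has at most $D$ distinct eigenvalues,*
2. *$0\le\lambda_{\min}(G)-\lambda_{\min}(\mathfrak h')\le(\lambda+1)\delta^{1/D}$,*
3. *$\lambda_{\min}(\mathfrak h')\ge-\lambda$.*

*Proof.* Deleting the small quasi-cliques increases the width by at most $\Delta q$. Hence both $S(\mathfrak h')$ and the integer matrix
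$$T=S(\mathfrak h')+(\lambda+1)I=M-\sum_{|P|\ge Q}\mathbf 1_P\mathbf 1_P^T$$
have absolute row sums at most $2\Delta+\Delta q\le w-1$. Since $(D+2)!<q^{(D+1)^2}$ and $\sqrt Q\ge(qw)^{(D+1)^2}$, we have
$$\delta<\frac1{(D+1)!\,w^{D^2}}.\tag{1}$$

By Lemmas 2.1 and 3.1, every vector $u$ satisfies
$$\|RTu-u\|\le\sum_{|P|\ge Q}|\mathbf 1_P^Tu|\,\|R\mathbf 1_P\|\le\frac{\Delta\kappa}{\sqrt Q}\|u\|_1\le\frac w{\sqrt Q}\|u\|_1.\tag{2}$$

Let $\theta_1<\dots<\theta_d$ be the distinct eigenvalues of $M$ smaller than $Q$. They are at least $1$, and $d\le D$. Put $\alpha_0=0$ and $\alpha_i=1/\theta_i$ for $1\le i\le d$. Define
$$F_i=R-\alpha_iI,\qquad f(z)=\prod_{i=1}^d(1-\alpha_iz).$$
Each $F_i$ has norm at most $1$. The product $F_d\cdots F_0$ vanishes on the eigenspaces of $\theta_1,\ldots,\theta_d$, and $F_0=R$ has norm at most $1/Q$ on the other eigenspaces. So $\|F_d\cdots F_0\|\le1/Q$.

Fix a vertex $x$ with unit vector $e_x$. For $0\le j\le d+1$ let
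$$u_j=T^{d+1-j}\prod_{0\le i<j}(I-\alpha_iT)\,e_x .$$
For $j\le d$ we can write $u_j=Tu$ and $u_{j+1}=(I-\alpha_jT)u$, where $\|u\|_1\le w^d$. Then $F_ju_j-u_{j+1}=RTu-u$, which has norm at most $w^{d+1}/\sqrt Q$ by (2). As $u_{d+1}=f(T)e_x$, telescoping gives
$$\|f(T)e_x\|\le\|F_d\cdots F_0u_0\|+(d+1)\frac{w^{d+1}}{\sqrt Q}\le(d+2)\frac{w^{d+1}}{\sqrt Q}.$$
Each row of $T$ has at most $w-1$ non-zero entries, so $f(T)e_x$ has at most $w^d$ non-zero entries. Therefore
$$f(T)\text{ has absolute row sums at most }\delta.\tag{3}$$

To prove the first assertion, suppose that $T$ has more than $d$ distinct eigenvalues. Then $I,T,\ldots,T^d$ are linearly independent, and they remain so when restricted to some $d+1$ matrix positions. These restrictions form the columns of a non-singular integer matrix $Z$, whose entries have absolute value at most $w^d$.

Let $\varphi$ be the coefficient vector of $f$, so that $\varphi_0=1$. By (3), the entries of $Z\varphi$ have absolute value at most $\delta$. Cramer's rule gives
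$$1\le|\varphi_0\det Z|\le(d+1)!\,w^{d^2}\delta,$$
contrary to (1). So $T$ has at most $d$ distinct eigenvalues. In particular $d\ge1$, and $\theta_1$ is the smallest eigenvalue of $M$.

For the second assertion, let $z$ be the smallest eigenvalue of $T$. Since $T\preceq M$, we have $z\le\theta_1\le\lambda+1$. By (3), $|f(z)|\le\delta<1$, which forces $z>0$. Each factor of $f(z)$ is at least $1-z/\theta_1\in[0,1)$. Hence
$$1-z/\theta_1\le\delta^{1/D},\tag{4}$$
and the assertion follows on multiplying by $\theta_1$.

For the third assertion, suppose that $z<1$. By (4) and (1),
$$0<1-z\le1-z/\theta_1<w^{-D}.$$
The distinct non-zero eigenvalues of the integer matrix $I-T$ form a Galois-invariant set of algebraic integers, so their product is a non-zero integer. There are at most $D$ of them, each has absolute value at most $w$, and one of them is $1-z$. Thus $(1-z)w^{D-1}\ge1$, a contradiction. So $z\ge1$, that is, $\lambda_{\min}(\mathfrak h')\ge-\lambda$. ∎

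## 4 Main theorems

We first prove a version of Theorem 1.1 that records the orders of the quasi-cliques.

**Theorem 4.1.** *Let $\lambda,\Delta,G,\mathfrak h$ be as in Section 3. Let $D\ge1$, $\gamma=6(D+1)^2$ and $W=(4\Delta^2)^{\gamma^{2D+2}}$. Suppose that $G$ has at most $D$ distinct eigenvalues smaller than $W$. Then there is an integer $q\ge4\Delta^2$ with $q^\gamma\le W$ such that the quasi-cliques of order at least $q^\gamma$ define a Hoffman graph with width at most $q^2$, at most $D$ distinct eigenvalues, and smallest eigenvalue at least $-\lambda$.*

*Proof.* Put $q_i=(4\Delta^2)^{\gamma^i}$, so that $q_0=2\kappa$ and $W=q_{2D+2}$. Suppose that for each $i\in\{0,2,\ldots,2D\}$ some quasi-clique has order in $[q_i,q_{i+1})$. By Lemma 3.2, $M$ then has an eigenvalue in each of the intervals $[q_i/q_0,\,q_0q_{i+1})$.

Since $q_0^2q_{i+1}\le q_{i+2}$, these $D+1$ intervals are disjoint and lie below $W$. This contradicts the hypothesis. So for some $i\le2D$ no quasi-clique has order in $[q_i,q_{i+1})$. Apply Proposition 3.3 with $q=q_i$ and $Q=q_{i+1}$. ∎

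**Proof of Theorem 1.1.** Apply Theorem 4.1 to the Hoffman graphs of Corollary 2.4. In general take $\Delta=\max\{4L^3,\lambda+1\}$. In the $\mu$-bounded case take $\Delta=2c\lambda^8$. Then $q^\gamma\ge\lambda^6+c$, so the resulting Hoffman graph is $\mathfrak g(G,q^\gamma)$. ∎

**Proof of Corollary 1.2.** By Theorem 1.1 with $D=1$, we have $S(\mathfrak h)=-mI$ for an integer $m\le\lambda$. Thus $A+mI=N^TN$, and $m\ge1$ because $G$ has an edge. The columns of $N$ are the edges of the required hypergraph. ∎

**Proof of Theorem 1.3.** An $s$-integrable graph is $js$-integrable for every positive integer $j$, so it suffices to show that finitely many values of $s$ cover all the graphs in question. We may therefore assume that $\lambda=\lceil-\lambda_{\min}(G)\rceil$. If $\lambda\le1$, then $G$ is a disjoint union of cliques and is $1$-integrable.

Otherwise Theorem 1.1 gives $A+\lambda I=N^TN+E$, where $E$ is a symmetric integer matrix with at most $D$ distinct eigenvalues, all in $[0,W+\lambda]$. There are finitely many possibilities for the minimal polynomial $g$ of $E$.

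The ring $\mathbb Q[t]/(g)$ is a product of totally real number fields, in each of which $t$ is zero or totally positive. By Siegel's theorem [14], a totally positive element of a number field is a sum of four squares in that field. Hence there are a positive integer $m$ and polynomials $h_1,\ldots,h_4\in\mathbb Z[t]$, depending only on $g$, with $m^2t\equiv\sum_ih_i(t)^2\pmod g$. Therefore
$$m^2(A+\lambda I)=(mN)^T(mN)+\sum_{i=1}^4h_i(E)^Th_i(E),$$
and $G$ is $m^2$-integrable. ∎

**Proof of Theorem 1.4.** It suffices to show that every subsequence has a further subsequence for which the conclusions hold. Choose an integer $\lambda\ge2$ with $\lambda_{\min}(G_n)\ge-\lambda$ for all $n$. By Corollary 2.4, each $G_n$ is the slim graph of a Hoffman graph of width at most some fixed $\Delta\ge\lambda+1$.

Pass to a subsequence in which the number of distinct eigenvalues is constant and, for each $i$, the $i$-th distinct eigenvalue converges or tends to infinity. Then there are $b\ge1$ and $b_n\to\infty$ such that $A(G_n)+(\lambda+1)I$ has no eigenvalue in $(b,b_n)$. Fix $q>2\kappa b$ and put $Q_n=b_n/(2\kappa)$. By Lemma 3.2, no quasi-clique has order in $[q,Q_n)$.

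For large $n$, Proposition 3.3 gives Hoffman graphs $\mathfrak h_n$ with width at most $q^2$ and at most $D$ distinct eigenvalues, such that
$$0\le\lambda_{\min}(G_n)-\lambda_{\min}(\mathfrak h_n)\to0 .$$
The matrices $S(\mathfrak h_n)$ have only finitely many different minimal polynomials. So $\lambda_{\min}(\mathfrak h_n)=\theta$ for large $n$, and both conclusions follow. ∎

**Remark 4.2.** Let $\Gamma$ be distance-regular with diameter at least $3$ and second largest eigenvalue $\theta$, and put $\lambda=1+\lceil b_1/(\theta+1)\rceil$. The local graphs of $\Gamma$ are $\mu$-bounded with parameter $c_2$, and they have smallest eigenvalue at least $-\lambda$ by [2, Theorem 4.4.3]. So Theorem 1.1 applies to every local graph with at most $D$ distinct eigenvalues, with constants polynomial in $\lambda$ and $c_2$. For classical parameters with $b\ge1$ we have $\lambda=b+1$.

## 5 Applications to sesqui-regular graphs

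In this section $G$ satisfies the hypotheses of Theorem 1.6. Let $\Delta\ge2c\lambda^8$ be a sufficiently large polynomial in $\lambda$ and $c$, and let $K$ be the number $W$ of Theorem 4.1. Apply that theorem to $\mathfrak g(G,\lambda^6+c)$ and put $w=q^2$.

We call the remaining quasi-cliques *lines*. They are cliques of order at least $w^{12}$. The special matrix $S=A-N^TN$ has absolute row sums at most $w$, and $0\preceq S+\lambda I$. In particular, each vertex lies on at most $\lambda$ lines. The row sums of $S$ give
$$k-w\le\sum_{P\ni x}|P|\le k+w\qquad\text{for every vertex }x.\tag{5}$$
As $k>w$, every vertex lies on a line, and so $k+1\ge w^{12}$.

Put $\varepsilon=w/k$, so that $\varepsilon<1/\Delta$. All implied constants in $O(\cdot)$ below are bounded by fixed polynomials in $\lambda$. This is why a polynomial choice of $\Delta$ suffices. Let $\beta(x)$ be the number of vertices at distance at most $2$ from $x$.

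**Lemma 5.1.** *Every vertex $x$ satisfies*
$$\lambda^2\beta(x)\le k^2-\sum_{P\ni x}|P|^2+3wk.\tag{6}$$
*Let $P$ be a line through $x$ with $|P|\le k-w$. Suppose that, for every vertex $y$, the lines $P'\neq P$ that contain $y$ and meet $P$ have total order at most $h$, where $h>0$. Then*
$$\beta(x)\ge\frac{|P|\,(k-w-|P|)^2}{(\lambda-1)\,h}.\tag{7}$$

*Proof.* Count the paths of length $2$ from $x$ to vertices at distance $2$. By hypothesis (3) of Theorem 1.6 and Lemma 2.1,
$$\lambda^2(\beta(x)-k-1)\le\sum_{P\ni x}|P|(k+1-|P|)+wk .$$
Together with (5) and $\lambda^2(k+1)+k+w\le wk$, this gives (6).

In the following sums, $P'$ runs over the lines other than $P$ that meet $P$. We have $\mathbf 1_P^TS\mathbf 1_P=-|P|-\sum|P\cap P'|^2$. Since $0\preceq S+\lambda I$,
$$\sum|P\cap P'|^2\le(\lambda-1)|P| .$$
Summing (5) over the vertices of $P$ gives
$$\sum|P\cap P'|\,|P'|\ge|P|(k-w-|P|).$$
All the lines $P'$ lie within distance $2$ of $x$, so $\sum|P'|^2\le h\beta(x)$. The Cauchy–Schwarz inequality now gives (7). ∎

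Call a line *long* if its order exceeds $(k+w)/2$. By (5), each vertex lies on at most one long line.

**Lemma 5.2.** *Some vertex lies on no long line.*

*Proof.* Suppose that the long lines partition $V(G)$.

Assume first that some line is not long. Let $P$ be a smallest long line and put $s=k-|P|$. By (5), the lines through any vertex that are not long have total order at most $s+w$. Hence $s+w\ge w^{12}$, and (7) holds with $h=s+w$. Since $k<2|P|$, the right side of (6) is at most $|P|(3s+6w)$ for $x\in P$. Therefore
$$\lambda^2\le(\lambda-1)\frac{(3s+6w)(s+w)}{(s-w)^2}<4(\lambda-1),$$
which is impossible.

So all lines are long, and their orders lie between $k-w$ and $k+1$. As $G$ is connected and not complete, two lines $P,P'$ are joined by an edge. Let $B$ be the $P\times P'$ submatrix of $A$. The submatrix of $S$ on $P\cup P'$ is $\begin{pmatrix}-I&B\\B^T&-I\end{pmatrix}$, so $\|B\|\le\lambda-1$.

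Fix $y\in P'$ with a neighbor in $P$. It has at most $(\lambda-1)^2$ neighbors in $P$. Since $\|B\mathbf 1\|^2\le(\lambda-1)^2(k+1)$, at most $(1-1/\lambda)^2(k+1)$ vertices of $P$ have $\lambda$ or more neighbors in $P'$. By Lemma 2.1, at most $w+w^2$ vertices of $P$ are adjacent to $y$ or have a common neighbor with $y$ outside $P\cup P'$.

As $k+1\ge w^{12}$, some $x\in P$ is of none of these kinds. This vertex is at distance $2$ from $y$, and they have at most $(\lambda-1)^2+\lambda-1<\lambda^2$ common neighbors, a contradiction. ∎

Write $a_P=|P|/k$. Combining (6) and (7), with $h=k+w$, we obtain
$$\lambda^2a_P(1-a_P)^2\le(\lambda-1)\Big(1-\sum_{P'\ni x}a_{P'}^2\Big)+O(\varepsilon)\qquad\text{whenever }x\in P\text{ and }a_P\le\tfrac23.\tag{8}$$

**Lemma 5.3.** *A vertex $x$ on no long line lies on exactly $\lambda$ lines, and each of them satisfies $a_P=1/\lambda+O(\varepsilon)$.*

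*Proof.* Let $P$ be a largest line through $x$ and put $a=a_P$. Then $1/\lambda-O(\varepsilon)\le a\le1/2+O(\varepsilon)$. There are at most $\lambda-1$ other lines through $x$, so (5) gives
$$\sum_{P'\ni x}a_{P'}^2\ge a^2+\frac{(1-a)^2}{\lambda-1}-O(\varepsilon).$$
Substituting this in (8) and dividing by $1-a$, we find
$$(\lambda a-1)(\lambda-2-\lambda a)\le O(\varepsilon).$$
So either $a=1/\lambda+O(\varepsilon)$, or $\lambda=4$ and $a=1/2+O(\varepsilon)$. In the first case the lemma follows from (5).

In the second case, (8) gives $\sum_{P'\ni y}a_{P'}^2\le1/3+O(\varepsilon)$ for every $y\in P$. For the at most three lines $P'\ne P$ through $y$, the numbers $a_{P'}$ have sum $1/2+O(\varepsilon)$ and sum of squares at most $1/12+O(\varepsilon)$. Each of them is therefore $1/6+O(\sqrt\varepsilon)$, which is less than $1/5$.

Now (7) holds with $h=4k/5$ and gives $\beta(x)/k^2\ge5/96-O(\varepsilon)$. But (6) gives $\beta(x)/k^2\le3/64+O(\varepsilon)$. As $3/64<5/96$, this case cannot occur. ∎

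**Proof of Theorem 1.6.** Let $x$ lie on no long line. By Lemma 5.3, the positive semidefinite matrix $S+\lambda I$ has a zero diagonal entry at $x$, so its row at $x$ vanishes. Hence each neighbor $y$ of $x$ shares a line $P$ with $x$, and $a_P=1/\lambda+O(\varepsilon)$. Applying (8) to $P$ and $y$ gives
$$\sum_{P'\ni y}a_{P'}^2\le1/\lambda+O(\varepsilon).$$
A long line through $y$ would make this sum exceed $1/4+1/\lambda^2-O(\varepsilon)$, which is impossible for $\lambda\ge4$. So $y$ lies on no long line either.

By Lemma 5.2 and connectedness, no vertex lies on a long line. Thus all rows of $S+\lambda I$ vanish, and $A+\lambda I=N^TN$. Each vertex lies on exactly $\lambda$ lines, each edge lies in exactly one line, and two lines share at most one vertex.

Let $x,y$ be at distance $2$. Their common neighbors correspond bijectively to the pairs of intersecting lines $(P,P')$ with $x\in P$ and $y\in P'$. There are at least $\lambda^2$ common neighbors, so every line through $x$ meets every line through $y$. In particular, every neighbor of $y$ is within distance $2$ of $x$, and $G$ has diameter $2$.

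Suppose that two lines $P,P'$ are disjoint. A vertex $y\in P'$ has at most $\lambda$ neighbors in $P$, so it is at distance $2$ from some $x\in P$. This contradicts the previous paragraph. Hence any two lines share exactly one vertex. Taking the lines as points and the vertices of $G$ as blocks, we obtain a Steiner system $S(2,\lambda,n)$ with block graph $G$. ∎

**Proof of Corollary 1.7.** Assume that the third alternative fails. Then $G$ is not complete, and by Theorem 1.5 it is $\mu$-bounded with parameter $\lambda^2(\lambda-1)$. If $c\ge\lambda^2$, then Theorem 1.6 shows that $G$ is the block graph of a Steiner system $S(2,\lambda,n)$, and so $c=\lambda^2$. ∎

## References

[1] S. Bang, E. R. van Dam and J. H. Koolen, Spectral characterization of the Hamming graphs, *Linear Algebra Appl.* 429 (2008), 2678–2686.

[2] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

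[3] P. J. Cameron, J.-M. Goethals, J. J. Seidel and E. E. Shult, Line graphs, root systems, and elliptic geometry, *J. Algebra* 43 (1976), 305–327.

[4] H.-J. Ge and J. H. Koolen, On co-edge-regular graphs with 4 distinct eigenvalues, arXiv:2503.12025.

[5] A. J. Hoffman, On spectrally bounded graphs, in *A Survey of Combinatorial Theory*, North-Holland, 1973, 277–283.

[6] H. J. Jang, J. Koolen, A. Munemasa and T. Taniguchi, On fat Hoffman graphs with smallest eigenvalue at least $-3$, *Ars Math. Contemp.* 7 (2014), 105–121.

[7] Z. Jiang and A. Polyanskii, Forbidden induced subgraphs for graphs and signed graphs with eigenvalues bounded from below, *Forum Math. Sigma* 13 (2025), e163.

[8] H. K. Kim, J. H. Koolen and J. Y. Yang, A structure theory for graphs with fixed smallest eigenvalue, *Linear Algebra Appl.* 504 (2016), 1–13.

[9] J. H. Koolen, H.-J. Ge, C. Lv and Q. Yang, A Bose–Laskar–Hoffman theory for $\mu$-bounded graphs with fixed smallest eigenvalue, arXiv:2502.05520.

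[10] J. H. Koolen, B. Gebremichel, J. Y. Yang and Q. Yang, Sesqui-regular graphs with fixed smallest eigenvalue, arXiv:1904.01274.

[11] J. H. Koolen, J. Y. Yang and Q. Yang, On graphs with smallest eigenvalue at least $-3$ and their lattices, *Adv. Math.* 338 (2018), 847–864.

[12] A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, *Combinatorica* 8 (1988), 261–277.

[13] A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, *Arch. Math.* 33 (1979), 392–400.

[14] C. L. Siegel, Darstellung total positiver Zahlen durch Quadrate, *Math. Z.* 11 (1921), 246–275.

[15] R. Woo and A. Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, *Linear Algebra Appl.* 226–228 (1995), 577–591.

[16] Q. Yang, B. Gebremichel, M. U. Rehman, J. Y. Yang and J. H. Koolen, Sesqui-regular graphs with smallest eigenvalue at least $-3$, arXiv:2109.03491.
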